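\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\C{{\cal C}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the triple intersection bound\\ for three families of unit circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raz, Sharir, and Solymosi showed that three families of $n$ unit circles, passing through three distinct points of the plane, one point per family, have $O(n^{11/6})$ triple points. We give a short proof of this bound, and in fact of the bound $O(n^{9/5})$. It needs no point-curve incidence theorem and no analysis of overlapping algebraic curves. They are replaced by a calculus lemma, which shows that a certain graph has no cycle of length four.
\end{abstract}

\noindent{\bf Keywords.} Combinatorial geometry, unit circles, Elekes--Szab\'o problem.

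\section{Introduction}

Fix three distinct points $p_1,p_2,p_3$ in the plane, and for each $i$ take a family $\C_i$ of $n$ unit circles through $p_i$. A point that lies on a member of every family is called a \emph{triple point}. Three pencils of $n$ lines can have $\Theta(n^2)$ such points, but Sz\'ekely conjectured that unit circles have only $o(n^2)$ (see \cite[Conjecture 3.41]{El}). Elekes, Simonovits, and Szab\'o~\cite{ESSz} proved the bound $O(n^{2-\eta})$ for some $\eta>0$. Raz, Sharir, and Solymosi~\cite{RSS} obtained $O(n^{11/6})$, and the best bound we know of is $O(n^{12/7})$, due to Solymosi and Zahl~\cite{SZ}.

The purpose of this paper is to give a simple proof of the theorem of \cite{RSS}. The argument happens to give a smaller exponent.

\begin{thm}\label{main}
For $i=1,2,3$, let $\C_i$ consist of $n$ unit circles through $p_i$, where $p_1,p_2,p_3$ are distinct, and suppose that no circle belongs to all three families. Then there are $O(n^{9/5})$ triple points, and in particular $O(n^{11/6})$. The constant of proportionality is absolute.
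\end{thm}

The proviso is implicit in the earlier work, since every point of a circle common to the three families is a triple point. There is at most one such circle. If it exists, the theorem bounds the triple points off it, and at most $6n$ of its points lie on other circles of the families.

The problem belongs to the framework of Elekes and R\'onyai~\cite{ER} and Elekes and Szab\'o~\cite{ESz}, where one counts the solutions of an equation $z=f(x,y)$ in a product $A\times B\times C$; see the survey~\cite{dZ}. The usual approach, which goes back to Sharir, Sheffer, and Solymosi~\cite{SSS}, views an equality $f(a,b)=f(a',b')$ as an incidence between the point $(b,b')$ and a curve determined by $(a,a')$. The difficulty is that many of these curves may share a component. In \cite{RSS} this is handled by tracing a component to an extremal point and reconstructing $(a,a')$ there, in four main cases and sixteen degenerate ones, and then adapting the crossing-lemma technique to overlapping curves. Raz, Sharir, and de Zeeuw~\cite{RSdZ} treat shared components in general, using complex algebraic geometry. The proof in \cite{SZ} relies on their result and on a Szemer\'edi--Trotter type bound. To apply it to circles, one must also exclude the exceptional form of $f$.

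We avoid this difficulty by working in rectangles on which $f_x$, $f_y$, and $\partial_x\partial_y\log|f_x/f_y|$ do not vanish. In such a rectangle, two of the curves meet \emph{at most once} (Lemma~\ref{lem:cycle}). The reason is that a map of an interval to itself cannot fix both endpoints and be expanding at all its fixed points. The elementary bound for graphs with no $4$-cycle then finishes the count in a rectangle, and a dyadic subdivision supplies the rectangles.

Several ingredients are borrowed. Counting only pairs of solutions that are close in rank is the proximity method of \cite{SZ}. The mixed derivative above is the derivative test of \cite{ER,ESz}. Up to normalization it is the Blaschke curvature of a $3$-web, which Raz and Zahl~\cite{RZ} use in a discretized setting. It is classical that this curvature vanishes identically exactly when all small Reidemeister figures close (see \cite{BB}); Lemma~\ref{lem:cycle} says that where it has no zeros, no such figure closes. Ruling out degeneracy by looking at the envelope of one family is the idea of \cite{ESSz}, and the continuation argument by which we carry it out in Lemma~\ref{lem:nondeg} also appears in Makhul's work on boundary varieties~\cite{Ma}. Our contribution is to put Lemma~\ref{lem:cycle} in place of the overlap analysis.

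\section{Triple points as grid points on level curves}

By an \emph{algebraic curve} we mean the real zero set of a nonzero bivariate polynomial. Besides calculus and the identity theorem for analytic functions, we use two standard facts.
\begin{description}
\item[(F1)] An algebraic curve of degree $d$ has at most $2d$ points on any line or circle that it does not contain, and it contains at most $d$ lines and circles (B\'ezout). It has $O(d^2)$ connected components (see \cite{Mil}).
\item[(F2)] Let $S\subset\R^2$ be defined by a fixed first-order formula in polynomial equations and inequalities, possibly with real parameters. Then $\partial S$ lies in an algebraic curve whose degree is bounded independently of the parameters. Indeed, by the Tarski--Seidenberg theorem (see \cite{BCR}), $S$ is described by the signs of boundedly many nonzero polynomials of bounded degree, and their product vanishes on $\partial S$.
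\end{description}

Let $f$ be a smooth real function on an open set $W\subset\R^2$. Where $f_xf_y\neq0$, put
$$
\rho=-\frac{f_x}{f_y},\qquad \Delta=\frac{\partial^2\log|\rho|}{\partial x\,\partial y};
$$
thus $\rho$ is the slope of the level curves of $f$. We say that $f$ is \emph{curved} on $W$ if $f_x$, $f_y$, and $\Delta$ have no zeros in $W$. This property survives changes of variables $x\mapsto\phi(x)$, $y\mapsto\chi(y)$ with $\phi'\chi'\ne0$. Such a change adds a function of $x$ and a function of $y$ to $\log|\rho|$, and so it only divides $\Delta$ by $\phi'\chi'$.

The theorem follows from two propositions. The first one does not involve circles.

\begin{prop}\label{pr:count}
Let $f$ be curved on an open set $W$ whose boundary lies in an algebraic curve of degree at most $d$. Let $A,B,C$ be sets of at most $n$ real numbers each. Then $f(a,b)\in C$ for only $O_d(n^{9/5})$ points $(a,b)\in (A\times B)\cap W$.
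\end{prop}

For the second, write $e(\theta)=(\cos\theta,\sin\theta)$, and let $K_i(\theta)$ be the unit circle centered at $p_i+e(\theta)$. Every unit circle through $p_i$ is $K_i(\theta)$ for exactly one $\theta\in(-\pi,\pi]$.

\begin{prop}\label{pr:charts}
After a suitable renumbering of $p_1,p_2,p_3$, there exist an algebraic curve $Z$ of degree $O(1)$, and at most $16$ pairs $(W,f)$ as in Proposition~\ref{pr:count}, with $d=O(1)$, that have the following property. If a point $u\notin Z$ lies on $K_1(\theta_1)$, $K_2(\theta_2)$, and $K_3(\theta_3)$, with $\theta_i\in(-\pi,\pi]$, then these circles are distinct, no $\theta_i$ equals $\pi$, and one of the pairs satisfies
$$
\big(\tan\tfrac{\theta_1}2,\tan\tfrac{\theta_2}2\big)\in W
\qquad\text{and}\qquad
f\big(\tan\tfrac{\theta_1}2,\tan\tfrac{\theta_2}2\big)=\theta_3 .
$$
\end{prop}

The propositions are proved in Sections~\ref{se:count} and~\ref{se:charts}.

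\paragraph{Proof of Theorem~\ref{main}.}
Let $A$ and $B$ consist of the finite values of $\tan\frac\theta2$ for the circles of $\C_1$ and of $\C_2$, respectively, and let $C$ consist of the angles $\theta$ of the circles of $\C_3$. Two distinct circles share at most two points, so the propositions show that there are $O(n^{9/5})$ triple points off $Z$.

By (F1), a circle of $\C_1$ that is not contained in $Z$ has $O(1)$ points on $Z$. Each of the $O(1)$ remaining circles of $\C_1$ is absent from $\C_2$ or from $\C_3$, so it carries at most $2n$ triple points. Hence $Z$ contains $O(n)$ triple points. $\hfill\square$

\subsection{Properties of the level curves}\label{se:level}

Let $f$ be curved on $W$, and let $R\subset W$ be a closed axis-parallel rectangle. Each of $f_x,f_y,\Delta$ has a constant sign on $R$. Replacing $y$ by $-y$ and $f$ by $-f$ as needed, we assume that $f_x<0<f_y$, so that $\rho>0$.

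Suppose that two points of $R$ satisfy $f(a,b)=f(a',b')$, with $a<a'$. Then $b<b'$, and $f(x,b)\le f(a,b)\le f(x,b')$ for all $x\in[a,a']$. Hence every nonempty level set of $f$ in $R$ is the graph of a strictly increasing function $g$ on an interval (possibly a single point), and $g'(x)=\rho(x,g(x))$.

Call two intervals $I=[a,a']$ and $J=[b,b']$ of positive length, with $I\times J\subset R$, \emph{matched} if $f(a,b)=f(a',b')$. In this case the level curve through $(a,b)$ defines an increasing diffeomorphism of $I$ onto $J$.

\begin{lem}\label{lem:cycle}
There are no intervals $I_1\ne I_2$ and $J_1\ne J_2$ such that all four pairs $I_i,J_j$ are matched.
\end{lem}

\noindent{\bf Proof.}
Suppose that there are, and let $g_{ij}\colon I_i\to J_j$ be the four diffeomorphisms. For $x_1\in I_1$, define in turn
$$
y_1=g_{11}(x_1),\qquad x_2=g_{21}^{-1}(y_1),\qquad y_2=g_{22}(x_2),\qquad T(x_1)=g_{12}^{-1}(y_2).
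$$
Then $T$ is an increasing diffeomorphism of $I_1$, so it fixes both endpoints.

We never have $x_1=x_2$. Otherwise the graphs of $g_{11}$ and $g_{21}$ would share a point, and would therefore lie on one level curve. Both would then be the part of this curve with $y\in J_1$, giving $I_1=I_2$. In the same way, $y_1=y_2$ would put the graphs of $g_{21}$ and $g_{22}$ on one level curve, giving $J_1=J_2$. By continuity, the signs of $x_2-x_1$ and $y_2-y_1$ do not depend on $x_1$.

At a fixed point $x_1$ of $T$, the chain rule gives
$$
\log T'(x_1)=\log\frac{\rho(x_1,y_1)\,\rho(x_2,y_2)}{\rho(x_2,y_1)\,\rho(x_1,y_2)}
=\int_{x_1}^{x_2}\!\!\int_{y_1}^{y_2}\Delta\,dy\,dx .
$$
The integral is nonzero, and its sign is the same for all fixed points. Thus the derivative of $T(x)-x$ is positive at all zeros of this function, or negative at all of them. The zeros are then isolated, and there are at least two. But a function cannot have derivatives of the same strict sign at two consecutive zeros. $\Box$

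\subsection{Proof of Proposition~\ref{pr:count}}\label{se:count}

By enlarging $A$ and $B$, and at most doubling $n$, we may assume that $|A|=|B|=n$ is a power of $2$. Call a point $(a,b)\in(A\times B)\cap W$ a \emph{solution} if $f(a,b)\in C$.

\begin{lem}\label{lem:rect}
Let $R\subset W$ be a closed axis-parallel rectangle whose projections on the two axes contain $s$ elements of $A$ and $s$ elements of $B$, respectively. Then $R$ contains $O(n^{3/5}s^{6/5})$ solutions.
\end{lem}

\noindent{\bf Proof.}
The case $s=1$ is trivial. Otherwise normalize $f$ as in Section~\ref{se:level}, reflecting $B$ and $C$ accordingly, and put $t=n^{2/5}s^{-1/5}\ge1$. Consider the intervals spanned by two of the $s$ elements of $A$. Call such an interval \emph{short} if the ranks of its endpoints in $A$ differ by at most $t$, and do the same for $B$. Each axis has at most $st$ short intervals.

The solutions in $R$ lie on $m\le\min\{n,s^2\}\le n^{3/5}s^{4/5}$ level curves. Cut these curves at the solutions, and call an arc between two consecutive solutions a \emph{link}. The number of solutions is at most $m$ plus the number of links. The links of one curve have non-overlapping projections on either axis, so at most $2s/t$ of them have a projection that is not short.

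Every other link projects to a matched pair of short intervals, and this pair determines the link. These links are thus the edges of a bipartite graph with at most $N=\lfloor st\rfloor$ vertices on each side. By Lemma~\ref{lem:cycle}, two vertices have at most one common neighbor. Summing over the vertices $v$ of one side, we get $\sum_v\binom{\deg v}2\le\binom N2$, and by the Cauchy--Schwarz inequality there are $O(N^{3/2})$ edges. (This is the K\H{o}v\'ari--S\'os--Tur\'an argument~\cite{KST}.) The number of solutions is therefore at most
\begin{equation}\label{eq:rect}
m+\frac{2ns}t+O\big((st)^{3/2}\big)=O(n^{3/5}s^{6/5}). \qquad\Box
\end{equation}

For $s=1,2,4,\ldots,n$, split each of $A$ and $B$ into $n/s$ blocks of $s$ consecutive elements. An \emph{$s$-cell} is the convex hull of the product of a block of $A$ and a block of $B$. Each $2s$-cell is the \emph{parent} of four $s$-cells.

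A curve of degree at most $d$ meets only $O_d(n/s)$ of the $s$-cells. To see this, separate the cells by fewer than $2n/s$ axis-parallel lines, none contained in the curve. If the curve meets one of the resulting regions, then either it meets the boundary of that region, or the region contains a whole connected component of the curve. By (F1), the first happens for $O(dn/s)$ regions and the second for $O(d^2)$.

Every solution is a $1$-cell contained in $W$, so it lies in a maximal cell contained in $W$. If a maximal cell has a parent, then the parent meets both $W$ and its complement, and hence meets $\partial W$. So there are $O_d(n/s)$ maximal $s$-cells. By Lemma~\ref{lem:rect}, the total number of solutions is
$$
O_d\Big(\sum_{s=1,2,4,\ldots,n}\frac ns\cdot n^{3/5}s^{6/5}\Big)
=O_d\Big(n^{8/5}\sum_{s=1,2,4,\ldots,n}s^{1/5}\Big)=O_d(n^{9/5}). \qquad\Box
$$

\subsection{Proof of Proposition~\ref{pr:charts}}\label{se:charts}

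\paragraph{Configurations.}
A point $u$ lies on $K_1(\theta_1)$, $K_2(\theta_2)$, and $K_3(\theta_3)$ exactly when there are angles $\psi_i$ with
\begin{equation}\label{eq:conf}
u=p_i+e(\theta_i)+e(\psi_i),\qquad i=1,2,3 .
\end{equation}
We call a solution of (\ref{eq:conf}), with angles taken modulo $2\pi$, a \emph{configuration}. Put
$$
\sigma_i=\sin(\psi_i-\theta_i),\qquad \tau_{ij}=\sin(\psi_i-\psi_j),\qquad
\Lambda=\sigma_1\sigma_2\sigma_3\,\tau_{12}\tau_{23}\tau_{31}.
$$
Then $\sigma_i=0$ if and only if $\|u-p_i\|\in\{0,2\}$, and $\tau_{ij}=0$ if and only if the $i$-th and $j$-th circles are tangent or equal. Let
$$
\Omega=\{u : 0<\|u-p_i\|<2\text{ for }i=1,2,3\}.
$$
This is an open convex set with at most three points removed, so it is connected. For $u\in\Omega$, the angles $\theta_i$ and $\psi_i$ are $\arg(u-p_i)\pm\arccos\frac{\|u-p_i\|}2$, in one of the two orders. The configurations over $\Omega$ thus form eight \emph{branches}, distinguished by the signs of the $\sigma_i$. On each branch the six angles are analytic functions of $u$.

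\paragraph{The function $f$.}
Differentiating (\ref{eq:conf}) and taking scalar products with $e(\psi_i)$ and $e(\theta_i)$, we obtain
\begin{equation}\label{eq:diff}
\sigma_i\,d\theta_i=e(\psi_i)\cdot du,\qquad \sigma_i\,d\psi_i=-e(\theta_i)\cdot du .
\end{equation}
The identity $\tau_{23}\,e(\psi_1)+\tau_{31}\,e(\psi_2)+\tau_{12}\,e(\psi_3)=0$, valid for any three angles, now yields
$$
\sigma_1\tau_{23}\,d\theta_1+\sigma_2\tau_{31}\,d\theta_2+\sigma_3\tau_{12}\,d\theta_3=0 .
$$
Where $\Lambda\ne0$, the angles $x=\theta_1$ and $y=\theta_2$ are local coordinates, by (\ref{eq:diff}). In these coordinates $\theta_3$ is a function $f(x,y)$ with $f_xf_y\ne0$, and
\begin{equation}\label{eq:rho}
\rho=-\frac{\sigma_1\tau_{23}}{\sigma_2\tau_{31}} .
\end{equation}
Solve the equations for $d\theta_1$ and $d\theta_2$ in (\ref{eq:diff}) for $du$; the determinant is $\pm\tau_{12}$. Substituting in the other equations, we see that the derivative of each of the six angles with respect to $x$ or $y$ is a trigonometric polynomial in these angles, divided by $\Lambda$. Differentiating $\log|\rho|$ twice therefore gives
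$$
\Delta=P/\Lambda^k,
$$
for an integer $k$ and a trigonometric polynomial $P$ in the six angles, neither of which depends on $p_1,p_2,p_3$. We will not need to compute $P$.

\paragraph{The envelope.}
Suppose that $\Omega\ne\emptyset$. The boundary of the intersection of the three open disks $\|u-p_i\|<2$ is infinite, so one of its points lies on only one of the three bounding circles. Number the points so that this is the circle of radius $2$ about $p_1$, the envelope of the circles $K_1(\theta)$. It then has an open arc $E$ on which $0<\|u-p_j\|<2$ for $j=2,3$. Every branch extends continuously to $E$, with $\sigma_1=0$ there. The angles with indices $2$ and $3$ are analytic in a neighborhood of $E$.

\begin{lem}\label{lem:nondeg}
On each branch, the zero set of $\Lambda P$ is nowhere dense in $\Omega$.
\end{lem}

\noindent{\bf Proof.}
All the factors are analytic on the connected set $\Omega$, so it suffices to show that none of them vanishes identically. The $\sigma_i$ have no zeros in $\Omega$. For $\tau_{ij}$, pick a point of $\Omega$ whose $i$-th circle $K$ misses $p_j$. On a small arc of $K$ about this point, the $i$-th circle is still $K$. At most two unit circles through $p_j$ are tangent to $K$, since their centers lie at distance $1$ from $p_j$ and at distance $2$ from the center of $K$. So $\tau_{ij}$ has at most two zeros on this arc.

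It remains to treat $P$. Consider a point $u=p_1+2e(\theta)$ of $E$. If $\tau_{1j}=0$ at $u$, for $j=2$ or $3$, then the $j$-th circle is centered at $p_1+e(\theta)$ or $p_1+3e(\theta)$. Since $p_j\ne p_1$, these points are at distance $1$ from $p_j$ for only finitely many $\theta$. We can thus fix $u_0\in E$ at which $\sigma_2\tau_{12}\tau_{31}\ne0$.

Let $(x_0,y_0)$ be the value of $(\theta_1,\theta_2)$ at $u_0$. The circles $K_1(x_0)$ and $K_2(y_0)$ cross transversally at $u_0$. Hence, for $(x,y)$ in a small closed rectangle $R$ centered at $(x_0,y_0)$, the circles $K_1(x)$ and $K_2(y)$ have a unique common point $u(x,y)$ near $u_0$, and it depends analytically on $(x,y)$. So do the direction $\psi_1$ of $u(x,y)-p_1-e(x)$ and the angles with indices $2$ and $3$. Formula (\ref{eq:rho}) therefore defines an analytic function $\rho$ on all of $R$. By continuity, the configurations parameterized by $R$ include those of our branch at all points of $\Omega\cup E$ close enough to $u_0$.

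Suppose that $P$ vanishes identically on the branch. Take a point of $\Omega$ close to $u_0$ at which $\Lambda\ne0$, and let $(x_1,y_1)$ be the corresponding interior point of $R$. Near $(x_1,y_1)$ we have $\rho\ne0$ and $\partial_x\partial_y\log|\rho|=0$, and so
$$
\rho(x,y)\,\rho(x_1,y_1)=\rho(x,y_1)\,\rho(x_1,y).
$$
By analyticity, this holds throughout $R$. The two factors on the right are nonzero analytic functions of one variable, so they have finitely many zeros on the sides of $R$. Thus $\rho(x,y)=0$ forces $u(x,y)$ to lie on one of finitely many unit circles $K_1(x)$ or $K_2(y)$. However, $\sigma_1$ vanishes on $E$, so $\rho=0$ for all points of $E$ near $u_0$. Finitely many unit circles cannot cover an arc of a circle of radius $2$, a contradiction. $\Box$

\paragraph{The curve $Z$ and the pairs $(W,f)$.}
Let $Z_0$ be the set of points $u$ that occur in a configuration with $\Lambda P=0$ or with some $\theta_i=\pi$. Outside $\Omega$, such a point satisfies $\|u-p_i\|\in\{0,2\}$ for some $i$. Together with Lemma~\ref{lem:nondeg}, this shows that $Z_0$ has empty interior, so $Z_0\subset\partial Z_0$. The conditions defining $Z_0$ are polynomial in the coordinates of $u$, $p_i$, $e(\theta_i)$, and $e(\psi_i)$. By (F2), $Z_0$ lies in an algebraic curve $Z$ of degree $O(1)$.

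Choose one of the eight branches and one of the two signs, and let $U$ be the open set of points of $\Omega\setminus Z$ at which $\tau_{12}$ has this sign. On $U$, all the $\theta_i$ are smooth functions with values in $(-\pi,\pi)$, and the map
$$
u\mapsto\big(\tan\tfrac{\theta_1}2,\tan\tfrac{\theta_2}2\big)
$$
is a local diffeomorphism. It is also injective, because $\tau_{12}$ has opposite signs at the two points where $K_1(\theta_1)$ and $K_2(\theta_2)$ cross. Let $W$ be its image, and let $f$ be $\theta_3$, regarded as a function on $W$. Since $\Lambda P\ne0$ on $U$, the function $f$ is curved in the coordinates $\theta_1,\theta_2$, and hence also on $W$. As $\tan\frac\theta2=\frac{\sin\theta}{1+\cos\theta}$, (F2) applies to $W$, with the $p_i$ and the coefficients of the equation of $Z$ as parameters. So $\partial W$ lies in a curve of degree $O(1)$.

Finally, a configuration with $u\notin Z$ has $\Lambda\ne0$ and no $\theta_i$ equal to $\pi$. Its three circles are therefore distinct, $u$ lies in $\Omega$, and the configuration belongs to one of the $16$ choices above. This proves Proposition~\ref{pr:charts}. $\Box$

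\section{Conclusion}

If one allows an incidence theorem, the same proof also gives the bound $O(n^{12/7})$ of \cite{SZ}. In the proof of Lemma~\ref{lem:rect}, represent a short interval $[b,b']$ by the point $(b,b')$, and a short interval $[a,a']$ by the set
$$
\{(y,y') : (a,y),(a',y')\in R,\ f(a,y)=f(a',y')\}.
$$
Each nonempty set of this kind is the graph of a continuous increasing function on an interval, and by Lemma~\ref{lem:cycle} two of them share at most one point. Sz\'ekely~\cite{Sz} showed that $N$ points and $N$ simple arcs, any two of which share at most one point, have $O(N^{4/3})$ incidences. We may thus replace $(st)^{3/2}$ by $(st)^{4/3}$ in (\ref{eq:rect}). With $t=n^{3/7}s^{-1/7}$ and $m\le n^{4/7}s^{6/7}$, a rectangle contains $O(n^{4/7}s^{8/7})$ solutions, and the dyadic sum becomes $O(n^{12/7})$. We have not improved on this exponent.

Circles enter the proof only through Proposition~\ref{pr:charts}. The authors of \cite{RSS} remark that testing their equation for the special form seems prohibitively complicated. Formula (\ref{eq:rho}) makes the computation unnecessary, because it exhibits a curve of zeros of $\rho$ that is parallel to neither axis.

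\end{document}
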